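\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Nonexpansion of higher-rank Markoff graphs]
{Failure of Superstrong Approximation for Higher-Rank Markoff Graphs}
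\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Markoff graphs describe Nielsen equivalence of
generating pairs of $\SL_2(\F_p)$, and they are expected to be
expanders. We prove that the corresponding statement in higher rank is
false. For $n=30$, and for each $n>330$, the Nielsen graph of
$\SL_n(\F_p)$ has, for all large $p$, a component with about $p^2$
vertices and spectral gap $O(p^{-2})$. Expansion also fails for the
reductions of a single Zariski-dense pair in $\SL_n(\Q)$, whose Nielsen
class has quadratic growth. The associated modular curves have
unbounded degree and genus at most one. For the four-holed sphere,
expansion fails already in $\SL_4$. The proof combines point pushing on
a fixed elliptic curve with Katz's middle convolution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $p$ be a prime and let $n\ge2$. Write $X_n(p)$ for the set of
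generating pairs of $\SL_n(\F_p)$, taken up to conjugation by
$\GL_n(\F_p)$. The Nielsen moves
\begin{equation}\label{eq:nielsen}
\begin{aligned}
\sigma_1(A,B)&=(A,A^{-1}B),\\
\sigma_2(A,B)&=(AB,B),\\
\iota(A,B)&=(B,A)
\end{aligned}
\end{equation}
generate an action of $\Out(F_2)\cong\GL_2(\Z)$ on $X_n(p)$.
The Schreier graph of these moves is the \emph{Nielsen graph}.
For $n=2$, the map $(A,B)\mapsto(\tr A,\tr B,\tr AB)$ carries this
action to the one generated by Vieta involutions and coordinate
permutations on the surfaces
\[
x^2+y^2+z^2-xyz=D.
\]
The components for $n\ge3$ are therefore the higher-rank versions of
the generalized Markoff graphs.

For a finite connected graph $\cO$, let $\lambda_1(\cO)$ be the least
nonzero eigenvalue of its Laplacian. Graphs of bounded degree form an
\emph{expander family} if $\lambda_1$ stays bounded away from zero.
Call $n$ \emph{allowed} if $30\mid n$ or $n>330$.
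All constants implied by $\ll$, $\gg$ and $\asymp$ are absolute.

\begin{theorem}[Nonexpansion in fixed rank]\label{thm:main}
Let $n$ be allowed. For every sufficiently large prime $p$, the Nielsen
graph on $X_n(p)$ has a connected component $\cO$ such that
\[
(p-1)^2\le|\cO|\le36(p-1)^2,\qquad
\diam\cO\gg p,\qquad
\lambda_1(\cO)\ll p^{-2}.
\]
The action of $\Out(F_2)$ on $\cO$ factors through the Euclidean
reflection group of the $(2,3,6)$ triangle.
\end{theorem}

For $n=2$, connectivity is now well understood. Work of Bourgain,
Gamburd, and Sarnak \cite{BGS} and of Chen \cite{Chen24} settled the
case $D=0$ for large $p$, and a recent preprint treats all primes
\cite{AllPrimes}. For general $D$, Chen \cite{Chen26}, using estimates
of Kingsbury-Neuschotz \cite{KN26}, proved the classification
conjectured by McCullough and Wanderley \cite{MW13} for large $p$.
Jiang \cite{Jiang26}, whose paper was our starting point, showed that
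$p>10^{320}$ suffices. The main remaining problem is superstrong
approximation, that is, the conjecture of Bourgain, Gamburd, and Sarnak
that the Markoff graphs are expanders.

Ellenberg \cite{Ellenberg14} asked more generally for which families of
finite groups the $\Out(F_2)$-graphs expand. Some restriction is needed,
because every finite quotient of $\Out(F_2)$ is detected on the
generating pairs of some finite group \cite{Asada01,EM12}.
Groups of Lie type of bounded rank are the natural candidates.
The Cayley graphs of the reductions of a Zariski-dense pair in
$\SL_n(\Q)$ are expanders \cite{SGV12}, and in bounded rank all Cayley
graphs are conjectured to expand uniformly
\cite[Conjecture~2.29]{Lubotzky12}. For generating tuples of any fixed
length at least five, the components of the Nielsen graphs of all finite
groups are expanders, by property~(T) for automorphism groups of free
groups \cite{LP01,KNO19,KKN21}.

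Theorem~\ref{thm:main} shows that for pairs a bound on the rank is not
enough. The closest earlier result known to us is that of Chen,
Lubotzky, and Tiep \cite{CLT23}, who found generating pairs of
$\SL_3(\F_q)$ fixed by $\Out(F_2)$ up to automorphisms. Those
components have bounded size, so they do not obstruct expansion.
Our components come from infinite orbits in characteristic zero.

\begin{theorem}[A rational orbit of quadratic growth]\label{thm:rational}
Let $n$ be allowed. There are $A,B\in\SL_n(\Q)$ and an integer $s\ge2$
with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The reductions of $A,B$ generate $\SL_n(\F_p)$ for all large $p$.
In particular, $\langle A,B\rangle$ is Zariski dense in $\SL_n$.
\item In the $\Out(F_2)$-orbit of the $\GL_n(\Q)$-conjugacy class of
$(A,B)$, a ball of radius $R\ge1$ has $\asymp R^2$ vertices.
\item Let $N_p$ be the order of $s$ modulo $p$. For large $p$, the
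component $\cO_p\subseteq X_n(p)$ containing the reduction of $(A,B)$
satisfies $N_p^2\le|\cO_p|\le36N_p^2$ and
$\lambda_1(\cO_p)\ll N_p^{-2}$. Hence $\lambda_1(\cO_p)\to0$.
\end{enumerate}
\end{theorem}

In arithmetic geometry, expansion is used to force growth of genus and
gonality in families of covers \cite{EHK12}. That conclusion fails
here too. For a finite group $G$, let $M(G)^{\mathrm{abs}}$ be the
complex moduli curve of elliptic curves with an absolute $G$-structure
\cite{Chen24,Chen26}. Its components are the quotients of the upper
half-plane by the $\SL_2(\Z)$-stabilizers of generating pairs of $G$,
the pairs being taken up to $\Aut(G)$.

\begin{theorem}[Components of small genus]\label{thm:genus}
Let $n$ be allowed. For all large $p$, the curve
$M(\SL_n(\F_p))^{\mathrm{abs}}$ has a component of genus at most one
whose degree over the $j$-line is at least $(p-1)^2$.
For $n=30$ there is such a component of genus zero.
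\end{theorem}

The Markoff surfaces belong to a larger family of cubic surfaces, the
$\SL_2$-character varieties of the four-holed sphere; see
\cite{BGS,KN26}. In that setting a much smaller group suffices.
Representations of the fundamental group are triples of matrices, and
the pure mapping class group is generated by the squares of the two
braid moves \eqref{eq:braid} below.

\begin{theorem}[The four-holed sphere]\label{thm:four}
For every prime $p\ge29$, the pure mapping class group of the four-holed
sphere has an orbit $\cO$ on $\GL_4(\F_p)$-conjugacy classes of
generating triples of $\SL_4(\F_p)$ with
\[
|\cO|\asymp p^2,\qquad \diam\cO\gg p,\qquad \lambda_1(\cO)\ll p^{-2}.
\]
\end{theorem}

These theorems do not decide the conjecture for $\SL_2$. Our components
are a very small part of $X_n(p)$, and the large components may well
expand. What we show is that a higher-rank conjecture must exclude
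certain infinite orbits, and that requiring full image does not exclude
them.

The mechanism is as follows. When a puncture with scalar monodromy $s$
is dragged around a loop in an elliptic curve, a local system is
multiplied by a character with values in $\langle s\rangle$. This is an
action of $\Z^2$ by translations. A fixed cubic cover of the line turns
it into an action of a finite-index subgroup of $\PSL_2(\Z)$. The
representations obtained in this way are induced, so their images are
small. We then apply Katz's middle convolution \cite{Katz96}, in the
form given by Dettweiler and Reiter \cite{DR00,DR03}, to enlarge the
image while keeping the orbit. The idea of transporting braid orbits in
this manner is familiar from work on finite orbits, for instance that of
Boalch \cite{Boalch05} and of Lam, Landesman, and Litt \cite{LLL23}.

Section~\ref{sec:prelim} collects the facts we need about convolution
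and finite linear groups. Section~\ref{sec:geometry} constructs the
orbits, and Section~\ref{sec:generation} enlarges their images.
The four theorems are proved in Section~\ref{sec:proof}.
Appendix~\ref{app:parameters} supplies the parameters.

\section{Braid moves and middle convolution}\label{sec:prelim}

Throughout, $k$ is $\Q$ or $\F_p$ with $p\ge29$. Eigenvalues, Jordan
blocks, and diagonalizability are understood over $\bar k$.
A \emph{transvection} is a unipotent matrix $g$ with $\rank(g-1)=1$.

The braid group on three strands acts on triples of invertible matrices
by
\begin{equation}\label{eq:braid}
\begin{aligned}
\sigma_1(A_1,A_2,A_3)&=(A_2,A_2^{-1}A_1A_2,A_3),\\
\sigma_2(A_1,A_2,A_3)&=(A_1,A_3,A_3^{-1}A_2A_3).
\end{aligned}
\end{equation}
On conjugacy classes this action factors through $\PSL_2(\Z)$, the
quotient by the center. To a triple of involutions we attach the pair
\begin{equation}\label{eq:pair}
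(A,B)=(R_1R_2,\ R_2R_3).
\end{equation}
Substitution shows that \eqref{eq:pair} carries the moves
\eqref{eq:braid} to the moves $\sigma_1,\sigma_2$ of
\eqref{eq:nielsen}. Conjugation by $R_2$ inverts both $A$ and $B$, so
$-1\in\GL_2(\Z)$ fixes the class of $(A,B)$. Moreover,
\begin{equation}\label{eq:commutator}
ABA^{-1}B^{-1}=(R_1R_3R_2)^2
\quad\text{is conjugate to}\quad(R_1R_2R_3)^{-2}.
\end{equation}

We recall the middle convolution from \cite[\S~2.1]{DR03}. Let
$\mathbf A=(A_1,A_2,A_3)\in\GL(V)^3$ and $t\in k\setminus\{0,1\}$.
Put
\[
W=\bigoplus_{i=1}^3V/\ker(A_i-1).
\]
Let $B_i\in\GL(W)$ change only the $i$th coordinate of $(v_1,v_2,v_3)$,
replacing it by
\begin{equation}\label{eq:convolution}
t\sum_{j<i}(A_j-1)v_j+tA_iv_i+\sum_{j>i}(A_j-1)v_j.
\end{equation}
Define $b:V\to W$ by $b(v)=(A_2A_3v,A_3v,v)$. Each $B_i$ fixes the
subspace $W_0=b(\ker(tA_1A_2A_3-1))$ pointwise. The triple induced on
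$W/W_0$ is $\MC_t(\mathbf A)$. Its formation commutes with extension
of scalars.

\begin{proposition}[Literature inputs]\label{prop:literature}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $\mathbf A$ be absolutely irreducible with $\dim V\ge2$.
Then $\MC_t(\mathbf A)$ is absolutely irreducible, and
$\MC_{1/t}\MC_t(\mathbf A)$ is conjugate to $\mathbf A$.
On conjugacy classes, $\MC_t$ commutes with the braid action.

\item For odd $p$, an irreducible subgroup of $\SL_n(\F_p)$ generated
by transvections is either $\SL_n(\F_p)$ or the isometry group of a
symplectic form.

\item A subgroup of $\PGL_2(\F_p)$ of order prime to $p$ is cyclic,
dihedral, or isomorphic to $A_4$, $S_4$, or $A_5$.

\item Suppose that permutations $g_1,\dots,g_m$ of $\ell$ points have
product $1$ and generate a transitive group. If $g_i$ has $z_i$ cycles,
then $\sum_i(\ell-z_i)\ge2\ell-2$.
\end{enumerate}
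\end{proposition}

Part (1) is proved over an arbitrary field in
\cite[\S~3 and Theorem~5.1]{DR00}; see \cite[Theorem~2.4]{DR03} for the
present conventions. Part (2) is McLaughlin's theorem
\cite{McLaughlin67}, since over a prime field a transvection generates
a full root subgroup. Part (3) is due to Dickson \cite{Dickson01}.
Part (4) is Ree's form of the Riemann--Hurwitz inequality \cite{Ree71}.

We also need the effect of convolution on Jordan forms. It is known in
general \cite[Chapter~6]{Katz96}, and the case we use has a short proof.

\begin{lemma}\label{lem:jordan}
Let $\mathbf A$ be absolutely irreducible with $\dim V\ge2$, and put
$C=A_1A_2A_3$ and $w=\sum_i\rank(A_i-1)$. Assume the following.
\begin{itemize}
\item Each $A_i$ is diagonalizable and does not have the eigenvalue
$1/t$.
\item The eigenvalue $1$ of $C$ has algebraic multiplicity
$\varepsilon\in\{0,1\}$.
\item Every Jordan block of $C$ with eigenvalue $1/t$ has size one.
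\end{itemize}
Then $\MC_t(\mathbf A)$ has dimension $w-\dim\ker(tC-1)$.
Its $i$th entry is diagonalizable, and its eigenvalues different from
$1$ are $t$ times the eigenvalues of $A_i$ different from $1$, with the
same multiplicities. The product of the three entries is conjugate to
\[
t\,(C'\oplus J).
\]
Here $C'$ is obtained from $C$ by deleting the eigenspaces for $1$ and
$1/t$, and $J$ is unipotent of size $w-\dim V+\varepsilon$ with
$\rank(J-1)=\varepsilon$.
\end{lemma}

\begin{proof}
The image of $B_i-1$ lies in the $i$th summand of $W$. On that summand
$B_i$ acts as $tA_i$, which is diagonalizable without the eigenvalue
$1$. Since $B_i$ fixes $W_0$, the assertion about the $i$th entry
follows.

Define $a:W\to V$ by $a(v_1,v_2,v_3)=\sum_i(A_i-1)v_i$.
Applying \eqref{eq:convolution} for $i=3,2,1$ in turn gives
\[
B_1B_2B_3=t(1+ba),\qquad\text{while}\qquad C=1+ab.
\]
The image of $a$ is a nonzero invariant subspace, and the kernel of $b$
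consists of vectors fixed by every $A_i$. By irreducibility, $a$ is
surjective and $b$ is injective. This gives the dimension.

The maps $ab$ and $ba$ have the same Jordan blocks at nonzero
eigenvalues. Hence the generalized kernel of $ba$ has dimension
$w-\dim V+\varepsilon$. The kernel of $ba$ equals $\ker a$ and has
dimension $w-\dim V$, which accounts for $J$. Finally, $W_0$ is the
whole generalized $1$-eigenspace of $B_1B_2B_3$, so passing to $W/W_0$
removes exactly the blocks coming from the eigenvalue $1/t$ of $C$.
\end{proof}

\section{Geometry of the orbits}\label{sec:geometry}

\subsection{A Euclidean quotient of the modular group}

Consider the two quotients
\[
S=(\mathbb R^2\setminus\Z^2)/(2\Z^2\rtimes\{\pm1\}),\qquad
S'=(\mathbb R^2\setminus\Z^2)/(\Z^2\rtimes\{\pm1\}).
\]
The first is a sphere with four punctures. The second is a sphere with
one puncture and three cone points of order two. Its orbifold
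fundamental group is
$\langle r_1,r_2,r_3\mid r_1^2=r_2^2=r_3^2=1\rangle$, where we take
$r_1r_2r_3$ to be a positive loop around the puncture.
The map $S\to S'$ is a Galois cover whose group $(\Z/2)^2$ permutes the
four punctures simply transitively.

The linear action of $\PSL_2(\Z)$ commutes with this cover. On $S'$ it
induces the braid action \eqref{eq:braid}. On $S$, the subgroup
$P=\Gamma(2)/\{\pm1\}$, of index six, acts as the pure mapping class
group. The Dehn twists of $S$ and their inverses are the conjugates of
$\sigma_1^{\pm2}$. For these standard identifications see
\cite[\S~2.2]{FM12}.

Let $Y=\mathbb P^1(\mathbb C)\setminus\{0,1,\infty\}$, fix $x_0\in Y$,
and identify $S$ with $Y\setminus\{x_0\}$ as an oriented surface.
By the Birman exact sequence \cite[\S~4.2]{FM12}, pushing $x_0$ along
loops identifies $\pi_1(Y,x_0)$ with $P$. Under this identification,
the positive loops around the punctures of $Y$ correspond to the Dehn
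twists of one handedness.

Let $\pi:E\to\mathbb P^1$ be the cyclic cover $y^3=x(x-1)$.
It is totally ramified over $0,1,\infty$ and unramified elsewhere, so
$E$ has genus one. Put $E^\circ=\pi^{-1}(Y)$, choose
$Q\in\pi^{-1}(x_0)$, and set
\[
P_0=\pi_1(E^\circ,Q)\le P,\qquad
M=\ker\bigl(P_0\to H_1(E,\Z)\bigr),\qquad
\Lambda=P_0/M.
\]
Thus $\Lambda=H_1(E,\Z)\cong\Z^2$.

\begin{lemma}\label{lem:euclid}
The subgroups $P_0$ and $M$ are normal in $\PGL_2(\Z)$.
The quotient $\PGL_2(\Z)/M$ is the $(2,3,6)$ reflection group and
contains $\Lambda$ with index $36$. The quotient $P/M$ is the $(3,3,3)$
rotation group, and $\Lambda$ is its group of translations.
\end{lemma}

\begin{proof}
The group $P_0$ is the kernel of the homomorphism $P\to\Z/3$ sending
every positive loop around a puncture of $Y$ to $1$. This homomorphism
takes a single value on the right-handed Dehn twists, which generate
$P$. Conjugation by $\PGL_2(\Z)$ therefore preserves it up to sign.

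Since $\pi_1(E)$ is abelian, $M$ is generated by the loops around the
punctures of $E^\circ$. These are the cubes of the Dehn twists, so $M$
is the normal closure of $\sigma_1^6$ in $\PGL_2(\Z)$.
The descriptions of the quotients follow, because $\PGL_2(\Z)$ is the
$(2,3,\infty)$ reflection group and $P=\pi_1(Y)$.
The index is $2\cdot6\cdot3$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $\Xi$ be $\PGL_2(\Z)/M$ with generators $\sigma_1,\sigma_2,\iota$,
or $P/M$ with the two generators of Theorem~\ref{thm:four}.
Let $\cO$ be a transitive $\Xi$-set in which some point has stabilizer
$N\Lambda$ in $\Lambda$. If $N=0$, then balls of radius $R\ge1$ in
$\cO$ have $\asymp R^2$ vertices. If $N\ge2$, then
\[
N^2\le|\cO|\le[\Xi:\Lambda]N^2,\qquad
\diam\cO\gg N,\qquad
\lambda_1(\cO)\ll N^{-2}.
\]
\end{lemma}

\begin{proof}
As $\Lambda$ is normal, every point has stabilizer $N\Lambda$ in
$\Lambda$. This gives the bounds on $|\cO|$. The group $\Xi$ has
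quadratic growth, so $|B(x,R)|\ll R^2$ for $R\ge1$, and the diameter
bound follows. Moving $x$ only by elements of $\Lambda$ shows that
$|B(x,R)|\gg R^2$ if $R\le N$ or $N=0$.

For the last bound we may assume that $N$ is large. Take $R=\delta N$,
with an absolute constant $\delta>0$ small enough that
$|B(x,R)|\le|\cO|/2$. The function
$F(y)=\max\{R-\operatorname{dist}(x,y),0\}$ satisfies
\[
\sum_{y\sim y'}(F(y)-F(y'))^2\ll R^2,\qquad \sum_yF(y)^2\gg R^4.
\]
It is supported on at most half of $\cO$. By Cauchy--Schwarz,
subtracting its mean loses at most half of the second sum.
Hence $\lambda_1(\cO)\ll R^{-2}$.
\end{proof}

\subsection{Point pushing on the cubic cover}

Choose a standard presentation
\[
\pi_1(E^\circ\setminus\{Q\})=
\langle\alpha,\beta,c_0,c_1,c_\infty,c_Q\mid
[\alpha,\beta]\,c_0c_1c_\infty c_Q=1\rangle,
\]
in which the last four generators are positive loops around the points
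over $0,1,\infty$ and around $Q$.
Let $u\ge1$, let $h_1,h_2\in\GL_u(k)$ generate an absolutely
irreducible group, and let $s\in k\setminus\{0,1\}$. Assume that
$h_1$, $h_2$, and $h_1h_2$ are diagonalizable. Let $N$ be the order of
$s$, with $N=0$ if this order is infinite.

For a character $\chi:H_1(E,\Z)\to k^\times$, define a local system
$\cU_\chi$ of rank $u$ on $E^\circ\setminus\{Q\}$ by
\[
\begin{gathered}
\alpha\mapsto\chi(\alpha),\qquad \beta\mapsto\chi(\beta),\qquad
c_Q\mapsto s,\\
c_0\mapsto h_1,\qquad c_1\mapsto h_2,\qquad
c_\infty\mapsto(sh_1h_2)^{-1}.
\end{gathered}
\]
Restrict it to $\pi^{-1}(S)$ and let $\cL_\chi$ be the direct image on
$S$, a local system of rank $3u$. The local monodromies of $\cL_\chi$
are diagonalizable. At $0,1,\infty,x_0$ their characteristic
polynomials are, respectively,
\begin{equation}\label{eq:local}
\begin{gathered}
\det(X^3-h_1),\qquad \det(X^3-h_2),\\
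\det\bigl(X^3-(sh_1h_2)^{-1}\bigr),\qquad (X-s)^u(X-1)^{2u}.
\end{gathered}
\end{equation}

We shall use Mackey's criterion twice. Suppose that an absolutely
irreducible local system on a finite Galois cover has pairwise
nonisomorphic translates under the deck group. Then its direct image is
absolutely irreducible, and the pullback of that direct image is the sum
of the translates.

\begin{proposition}[Translation of characters]\label{prop:translation}
The local systems $\cL_\chi$ are absolutely irreducible and pairwise
nonisomorphic. The group $P_0$ permutes their isomorphism classes by
\begin{equation}\label{eq:translation}
\gamma:\ \cL_\chi\longmapsto\cL_{\chi\chi_\gamma},\qquad
\chi_\gamma(\delta)=s^{\pm\gamma\cdot\delta},
\end{equation}
where $\gamma\cdot\delta$ is the intersection number on $E$ and the
sign depends only on orientation conventions. In particular, $M$ fixes
each $\cL_\chi$, and the stabilizer of $\cL_\chi$ in $\Lambda$ is
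$N\Lambda$.
\end{proposition}

\begin{proof}
Among the three points over $x_0$, the system $\cU_\chi$ has nontrivial
monodromy only at $Q$. Its three translates are thus distinct, and
$\cL_\chi$ is absolutely irreducible. We recover $\cU_\chi$ as the
summand of $\pi^*\cL_\chi$ ramified at $Q$. The scalars by which
$\alpha$ and $\beta$ act then determine $\chi$.

Let $\gamma$ be a loop in $E^\circ$ based at $Q$. Choose an isotopy of
$Y$ that starts at the identity and moves $x_0$ along $\pi\circ\gamma$,
and call its endpoint $\phi$. Lift it to an isotopy of $E^\circ$
starting at the identity, with endpoint $\tilde\phi$. The lift moves $Q$
along $\gamma$, so $\tilde\phi$ is the corresponding point push in
$E^\circ$. Since $\pi\tilde\phi=\phi\pi$, the system $\phi^*\cL_\chi$
is the direct image of $\tilde\phi^*\cU_\chi$.

Let $\mathcal E$ be the rank-one system sending $c_Q$ to $s$,
$c_\infty$ to $s^{-1}$, and the other generators to $1$. Then
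$\cU_\chi=\cU'\otimes\mathcal E$, where $\cU'$ extends across $Q$.
We have $\tilde\phi^*\cU'\cong\cU'$, because $\tilde\phi$ is isotopic
to the identity on $E^\circ$. The effect on $\mathcal E$ is determined
by the action on $H_1(E^\circ\setminus\{Q\},\Z)$, which is
\[
\tilde\phi_*\delta=\delta\pm(\gamma\cdot\delta)\,c_Q.
\]
Indeed, for simple $\gamma$ the push is the product of opposite twists
about the two curves parallel to $\gamma$ \cite[\S~4.2]{FM12}, and the
homology classes of these curves differ by $c_Q$. The general case
follows because simple loops generate $P_0$. Thus
$\tilde\phi^*\mathcal E\cong\mathcal E\otimes\chi_\gamma$, which proves
\eqref{eq:translation}. The intersection form on $E$ is unimodular, so
$\chi_\gamma=1$ exactly when the class of $\gamma$ lies in $N\Lambda$.
\end{proof}

\subsection{Passage to triples of involutions}

Let $\mathcal K$ be the rank-one local system on $S$ with monodromy
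$1,1,2,\frac12$ at $0,1,\infty,x_0$. It is fixed by $P$.
The direct image of $\cL_\chi\otimes\mathcal K$ under $S\to S'$ is a
representation of dimension $12u$. Evaluating it on $r_1,r_2,r_3$ gives
a triple of involutions, which we call $\mathbf T_\chi$.
Let $\Sigma$ be the multiset of roots of
\begin{equation}\label{eq:spectrum}
\begin{split}
&\det(X^3-h_1)\,\det(X^3-h_2)\,\det\bigl(X^3-8(sh_1h_2)^{-1}\bigr)\\
&\qquad\times(X-\tfrac s2)^u(X-\tfrac12)^{2u}.
\end{split}
\end{equation}

\begin{proposition}\label{prop:involutions}
The triples $\mathbf T_\chi$ are absolutely irreducible and pairwise
nonconjugate, and $P_0$ permutes their classes as in
\eqref{eq:translation}. Each entry of $\mathbf T_\chi$ has the
eigenvalues $1$ and $-1$ with multiplicity $6u$. The product of the
entries is diagonalizable with spectrum $\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:local}, the local monodromy of
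$\cL_\chi\otimes\mathcal K$ has two distinct eigenvalues at $x_0$ and
at least three at each other puncture. Its four translates under
$(\Z/2)^2$ are therefore distinct. Mackey's criterion gives
irreducibility. It also recovers $\cL_\chi\otimes\mathcal K$ as the
summand of the pullback having two eigenvalues at $x_0$, so the triples
are pairwise nonconjugate. The direct image commutes with $P_0$, since
$\PSL_2(\Z)$ acts compatibly on $S$ and $S'$.

Each $r_i$ permutes the four sheets without a fixed point, which gives
the multiplicities $6u$. The loop $r_1r_2r_3$ lifts to the four loops
around the punctures of $S$. Its image is thus the direct sum of the
four local monodromies.
\end{proof}

\section{Convolution and generation}\label{sec:generation}

\subsection{Two convolutions}

Fix an allowed $n$ and write
\begin{equation}\label{eq:n}
n=30u-3f-e,\qquad u=\lceil n/30\rceil,\qquad
0\le f\le9,\quad0\le e\le2.
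\end{equation}
Then $f=e=0$ or $u\ge12$. Put $r=10u-f$ and $\mu=14u-2f$.
In both cases,
\begin{equation}\label{eq:inequalities}
n=3r-e,\qquad r>2e,\qquad \mu>\frac n3+e,\qquad u\ge1+f+e.
\end{equation}
In particular, $r<n/2$.

Assume that $k=\Q$ or $p>n$. Data $(h_1,h_2,s)$ as in
Section~\ref{sec:geometry} will be called \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item the values $1$, $\frac12$, $-2$ occur in $\Sigma$ with
multiplicities $1$, $2u+f$, $e$, respectively;
\item $\Sigma$ contains no value $-4\zeta$ with $\zeta$ a root of unity
of order at most $n$.
\end{enumerate}
The next lemma is proved in Appendix~\ref{app:parameters}.

\begin{lemma}\label{lem:parameters}
There are $h_1,h_2\in\GL_u(\Q)$ and a constant $K=K(n)$ with the
following property. For $k=\Q$, and for $k=\F_p$ with $p$ large,
$(h_1,h_2,s)$ is admissible for all but at most $K$ values
$s\in k^\times$. Data admissible over $\Q$ remain admissible modulo all
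large primes.
\end{lemma}

One convolution turns an involution into a matrix with eigenvalues $1$
and $-2$. A rescaling followed by a second convolution restores order
two. For admissible data, define
\[
\mathbf R_\chi=(R_1,R_2,R_3)=
\MC_2\bigl(-\tfrac12\,\MC_2(\mathbf T_\chi)\bigr),
\]
where the scalar multiplies all three entries. Let $(A_\chi,B_\chi)$ be
the pair given by \eqref{eq:pair}.

\begin{proposition}\label{prop:double}
The triple $\mathbf R_\chi$ is absolutely irreducible of dimension $n$,
and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Each $R_i$ is an involution whose $(-1)$-eigenspace has
dimension $r$.
\item The product $C=R_1R_2R_3$ has exactly one nontrivial Jordan block.
It has size two and eigenvalue $-\frac12$.
\item The $2$-eigenspace of $C$ has dimension $\mu$. If $\zeta\ne1$ is
a root of unity of order at most $n$, then $2\zeta$ is not an eigenvalue
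of $C$.
\item The pairs $(A_\chi,B_\chi)\in\SL_n(k)^2$ are pairwise
nonconjugate, and $P_0$ permutes their classes as in
\eqref{eq:translation}.
\end{enumerate}
\end{proposition}

\begin{proof}
Irreducibility at each stage follows from
Proposition~\ref{prop:literature}(1).
Apply Lemma~\ref{lem:jordan} to $\mathbf T_\chi$, with $t=2$, $w=18u$,
and $\varepsilon=1$. The result has dimension
$18u-(2u+f)=6u+r$. Each entry has the eigenvalue $-2$ with multiplicity
$6u$ and the eigenvalue $1$ with multiplicity $r$.

After multiplication by $-\frac12$, each entry has the eigenvalue $1$
with multiplicity $6u$ and the eigenvalue $-\frac12$ with multiplicity
$r$. The product of the entries is now conjugate to
\[
-\tfrac14(D_1\oplus J).
\]
Here $D_1$ is diagonal, its entries are the members of $\Sigma$ other
than $1,\frac12$, and $J$ is a transvection of size $6u+1$.
By (b) this product does not have the eigenvalue $1$. By (a) it has the
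eigenvalue $\frac12$ with multiplicity $e$, in blocks of size one.

Apply Lemma~\ref{lem:jordan} again, with $t=2$, $w=3r$, and
$\varepsilon=0$. The new dimension is $3r-e=n$. Each entry is
diagonalizable, and its only eigenvalue other than $1$ is $-1$, with
multiplicity $r$. This proves (1). Since $3r-(6u+r)=\mu$, the product
$C$ is conjugate to
\[
-\tfrac12(D_2\oplus J)\ \oplus\ 2I_\mu,
\]
where $D_2$ is obtained from $D_1$ by deleting the entries $-2$.
This proves (2). Every eigenvalue of the first summand has the form
$-\nu/2$ with $\nu\in\Sigma$. By (b) none of them is $2$ or $2\zeta$,
which proves (3).

The $R_i$ have equal determinants, so $A_\chi,B_\chi\in\SL_n(k)$.
Convolution and multiplication by a common scalar commute with the
braid action and are injective on irreducible classes. By
Proposition~\ref{prop:involutions}, it remains only to show that the
pair determines the triple.

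The pair is absolutely irreducible. Otherwise, Clifford's theorem for a
subgroup of index two would show that $R_2$ interchanges two
complementary subspaces, which contradicts $r<n/2$.
By Schur's lemma, the only involutions inverting both $A_\chi$ and
$B_\chi$ are therefore $\pm R_2$. Just one of these has a
$(-1)$-eigenspace of dimension $r$. Finally, $R_1=A_\chi R_2$ and
$R_3=R_2B_\chi$.
\end{proof}

\subsection{Generation of the special linear group}

Call $G\le\GL_n(\F_p)$ \emph{primitive} if it is absolutely irreducible
and does not permute the summands of any nontrivial direct sum
decomposition of $\overline{\F}_p^{\,n}$. We follow a common route to
large monodromy, through primitivity and a transvection; compare
\cite{DR00,Hall08}. The following lemma holds for every $n\ge3$.

\begin{lemma}\label{lem:large}
Let $G\le\GL_n(\F_p)$ be primitive. Suppose that $G$ contains an element
$x$ of order greater than five with $\rank(x-1)=1$. Then $G$ contains
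$\SL_n(\F_p)$ or preserves a symplectic form up to scalars.
\end{lemma}

\begin{proof}
By Clifford's theorem and primitivity, $\overline{\F}_p^{\,n}$ is a sum
of isomorphic irreducible modules for any normal subgroup $H$ of $G$.
If $H$ contains an element $g$ with $\rank(g-1)=1$, there can be only
one summand, so $H$ is absolutely irreducible.

If $G$ contains a transvection, apply this to the subgroup $H$ generated
by all its transvections. Proposition~\ref{prop:literature}(2) shows
that $H$ is $\SL_n(\F_p)$ or a symplectic group. In the second case the
invariant form is unique up to scalars, so $G$ preserves it up to
scalars. It therefore suffices to find a transvection.

We may assume that $x$ is diagonalizable, with an eigenvalue $\theta$ of
order greater than five. Its conjugates generate an absolutely
irreducible group, so some conjugate $y$ does not commute with $x$.
Write
\[
x=1+v\otimes\varphi,\qquad y=1+v'\otimes\varphi',\qquad
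\varphi(v)=\varphi'(v')=\theta-1.
\]
If $v,v'$ are proportional, or if $\varphi,\varphi'$ are, then $x-y$
has rank one and $xy^{-1}$ is a transvection. Otherwise put
$U=\langle v,v'\rangle$ and $U'=\ker\varphi\cap\ker\varphi'$.

Suppose that $U\cap U'=0$. Then $\langle x,y\rangle$ acts faithfully on
the plane $U$ and trivially on its complement $U'$. The images of $x,y$
in $\PGL(U)$ have order greater than five. If $p$ did not divide
$|\langle x,y\rangle|$, Proposition~\ref{prop:literature}(3) would make
the projective image cyclic, and $x,y$ would commute. So there is an
element of order $p$, and it is a transvection.

Suppose finally that $U\cap U'\ne0$. After rescaling $v'$ and
$\varphi'$, we have $v'=v+v_0$ with $0\ne v_0\in U'$. Choose $v_1$ with
$\varphi(v_1)=0$ and $\varphi'(v_1)=1$. The span of $v_0,v,v_1$ has a
complement contained in $U'$, and on this span
\[
x=\begin{pmatrix}1&0&0\\0&\theta&0\\0&0&1\end{pmatrix},\qquad
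y=\begin{pmatrix}1&\theta-1&1\\0&\theta&1\\0&0&1\end{pmatrix}.
\]
The commutator of $yx^{-1}$ and $x^{-1}y$ differs from the identity only
in the upper right entry, which is $(\theta-1)(\theta^{-2}-1)\ne0$.
It is a transvection.
\end{proof}

\begin{proposition}[Generation]\label{prop:generation}
For admissible data over $\F_p$, every pair $(A_\chi,B_\chi)$ generates
$\SL_n(\F_p)$.
\end{proposition}

\begin{proof}
Let $G=\langle R_1,R_2,R_3\rangle$ and $C=R_1R_2R_3$. We first show
that $G$ is primitive. Suppose that it permutes $\ell\ge2$ summands.
By irreducibility it does so transitively, and each summand has
dimension $d=n/\ell$.

Let $R_i$ interchange $\tau_i$ pairs of summands. Each such pair
contributes $d$ to the dimension of its $(-1)$-eigenspace, so
$\tau_id\le r$. Some $\tau_i$ is positive. Hence $d\le r<n/2$ and
$\ell\ge3$. If $C$ has $z$ cycles on the summands, then
Proposition~\ref{prop:literature}(4) gives
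$\tau_1+\tau_2+\tau_3+\ell-z\ge2\ell-2$. Multiplying by $d$, we obtain
\begin{equation}\label{eq:cycles}
zd\le2d+3r-n=2d+e.
\end{equation}

Consider a cycle of length $j\ge2$, and let $\zeta$ be a primitive
$j$th root of unity; it exists because $j\le n<p$. On the sum of the
summands in this cycle, $C$ is conjugate to $\zeta C$.
By Proposition~\ref{prop:double}(3), the eigenvalue $2$ cannot occur
there. Thus the $2$-eigenspace lies in the sum of the summands fixed
by $C$.

If some cycle has length at least two, at most $z-1$ summands are fixed,
and \eqref{eq:cycles} gives
\[
\mu\le(z-1)d\le d+e\le\frac n3+e.
\]
If there is no such cycle, then $z=\ell$, and \eqref{eq:cycles} gives
$3r-e\le2r+e$. Both conclusions contradict \eqref{eq:inequalities}.
Hence $G$ is primitive.

By Proposition~\ref{prop:double}(2), a power of $C$ is a transvection,
so Lemma~\ref{lem:large} applies. Suppose that $G$ preserves a
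symplectic form up to scalars. Each involution $R_i$ multiplies the form
by $\pm1$. The sign $-1$ would make its fixed space isotropic, which is
impossible because $n-r>n/2$. Thus $C$ is symplectic and is conjugate
to its inverse. This contradicts Proposition~\ref{prop:double}(2),
since $-\frac12\ne-2$.

Therefore $G\supseteq\SL_n(\F_p)$. The subgroup
$\langle A_\chi,B_\chi\rangle$ has index at most two in $G$, so it
contains the perfect group $\SL_n(\F_p)$. Its generators have
determinant one, and equality follows.
\end{proof}

\section{Proof of nonexpansion}\label{sec:proof}

For admissible data, let $\cO$ be the $\Out(F_2)$-orbit of the class of
$(A_\chi,B_\chi)$ with $\chi=1$. This class is fixed by $-1$, and by
Proposition~\ref{prop:double}(4) it is fixed by $M$. By normality,
$\cO$ is a transitive $\PGL_2(\Z)/M$-set. The stabilizer of the base
point in $\Lambda$ is $N\Lambda$, so Lemma~\ref{lem:graph} applies with
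index $36$. In the first three proofs we take $h_1,h_2$ from
Lemma~\ref{lem:parameters}, and only $s$ remains to be chosen.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of primitive roots modulo $p$ tends to infinity with $p$.
For large $p$, some primitive root $s$ therefore gives admissible data.
Then $N=p-1$, and $\cO$ is a component of $X_n(p)$ by
Proposition~\ref{prop:generation}. Lemmas~\ref{lem:euclid}
and~\ref{lem:graph} give all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Choose an integer $s\ge2$ giving admissible data over $\Q$, and let
$(A,B)$ be the pair with $\chi=1$. Here $N=0$, so (2) follows from
Lemma~\ref{lem:graph}.

The construction uses induced representations and finitely many kernels
and quotients of rational matrices. It thus commutes with reduction
modulo every large prime, and the reduced data are admissible.
Proposition~\ref{prop:generation} shows that the reductions generate
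$\SL_n(\F_p)$. A proper closed subgroup of $\SL_n$ over $\Q$ has at most
a constant times $p^{n^2-2}$ points modulo $p$, so Zariski density
follows. Lemma~\ref{lem:graph} with $N=N_p$ gives the bounds in (3).
Finally, $N_p\to\infty$ because $p$ divides $s^{N_p}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Use the data from the proof of Theorem~\ref{thm:main}, and let
$\Delta\le\PSL_2(\Z)$ be the stabilizer of the base point.
Its index is at least $N^2=(p-1)^2$.

The group $\Aut(\SL_n(\F_p))$ is generated by $\GL_n(\F_p)$-conjugation
and inverse transpose. The moves $\sigma_1,\sigma_2$ preserve the
conjugacy class of the commutator, while inverse transpose replaces it
by the inverse class. These two classes differ: by
\eqref{eq:commutator} and Proposition~\ref{prop:double}(2), the only
nontrivial Jordan block of the commutator has eigenvalue
$4\ne\frac14$. Hence $\Delta$ is also the stabilizer of the absolute
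structure, and its modular curve is a component of
$M(\SL_n(\F_p))^{\mathrm{abs}}$.

Let $\Delta_N\le P_0$ be the preimage of $N\Lambda$. It is normal of
index $3N^2$ in $P$, and the generators of the three cusps of $P$ have
order three modulo $\Delta_N$. By Riemann--Hurwitz, its compactified
modular curve has genus one. Since $\Delta_N\le\Delta$, the curve of
$\Delta$ has genus at most one.

Now let $n=30$, so that $u=1$. The $\cU_\chi$ are then all the rank-one
$\F_p$-local systems on $E^\circ\setminus\{Q\}$ with the given local
monodromy. As $s$ is a primitive root, the $\cL_\chi$ form a single
$P_0$-orbit. Every element of $P$ lifts to $E^\circ$, and after
composition with a deck transformation the lift fixes $Q$ and each
puncture. So $P$ also permutes the $\cL_\chi$.

It follows that $\Delta$ contains an element of $P\setminus P_0$.
Its image in $P/M$ is a nontrivial rotation, and is therefore conjugate
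to a cusp generator or its inverse. Since $M\le\Delta$, the group
$\Delta$ contains a cusp generator of $P$, whereas $\Delta_N$ contains
none. The map from the genus-one curve to the curve of $\Delta$ is thus
ramified, and the latter has genus zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\tau$ be a primitive root modulo $p$, and put $t=\tau^2$.
Since $p\ge29$, we have $t^{12}\ne1$, and $t^2$ has order greater than
five. Apply Proposition~\ref{prop:translation} with
\[
u=1,\qquad h_1=h_2=1,\qquad s=t^{-3}.
\]
Then $(p-1)/6\le N\le p-1$. Represent $\cL_\chi$ by its triple of
monodromy matrices at $0,1,x_0$, whose product is the inverse of the
monodromy at $\infty$. The group $P$ acts on such triples through pure
braids.

Let $\omega\in\overline{\F}_p$ be a primitive cube root of unity.
By \eqref{eq:local}, the three matrices and their product have spectra
\[
(1,\omega,\omega^2),\quad(1,\omega,\omega^2),\quad(1,1,t^{-3}),\quad
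t^{-1}(1,\omega,\omega^2).
\]
Let $(B_1,B_2,B_3)$ be the image of this triple under $\MC_t$.
It is absolutely irreducible, and by Lemma~\ref{lem:jordan} it has
dimension $5-1=4$. Its entries are diagonalizable with spectra
\[
(1,1,t\omega,t\omega^2),\quad(1,1,t\omega,t\omega^2),\quad
(1,1,1,t^{-2}).
\]

If $G=\langle B_1,B_2,B_3\rangle$ were not primitive, some $B_i$ would
permute two, three, or four summands cyclically. Its spectrum would then
contain a set $\{\nu,-\nu\}$ or $\{\nu,\omega\nu,\omega^2\nu\}$.
Neither occurs, because $t^{12}\ne1$. So Lemma~\ref{lem:large} applies
with $x=B_3$. The eigenvalues of a symplectic similitude of a
four-dimensional space split into two pairs with equal products, and
those of $B_3$ do not. Hence $G\supseteq\SL_4(\F_p)$.

The entries of $(\tau^{-1}B_1,\tau^{-1}B_2,\tau B_3)$ have determinant
one. They generate a group with the same commutator subgroup as $G$,
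so they generate $\SL_4(\F_p)$. Convolution and this rescaling are
injective on the classes in question and commute with pure braids.
By Proposition~\ref{prop:translation}, the resulting orbit is a
transitive $P/M$-set with stabilizer $N\Lambda$ in $\Lambda$.
Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\appendix

\section{Choice of parameters}\label{app:parameters}

We prove Lemma~\ref{lem:parameters}. Let $Z$ consist of
$1,\frac12,-2$ and the numbers $-4\zeta$, where $\zeta$ runs over the
roots of unity of order at most $n$. Since $u\ge1+f+e$, we may take
\[
h_1=\operatorname{diag}\bigl(1,\
\underbrace{\tfrac18,\dots,\tfrac18}_{f},\
\underbrace{-8,\dots,-8}_{e},\ 3,\dots,3\bigr).
\]
The roots of $\det(X^3-h_1)$ lying in $Z$ are $1,\frac12,-2$, with
multiplicities $1,f,e$.

Each of the following conditions on $h_2$ defines a nonempty Zariski
open subset of $\GL_u$:
\begin{enumerate}[label=(\roman*)]
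\item the first basis vector is cyclic for $h_2$ and for its transpose;
\item $h_2$ has distinct eigenvalues, none of which is the cube of an
element of $Z$;
\item $h_1h_2$ has distinct eigenvalues.
\end{enumerate}
For (i), a cyclic permutation matrix is an example. Rational points are
Zariski dense in $\GL_u$, so some $h_2\in\GL_u(\Q)$ satisfies all three.

The matrix unit $E_{11}$ is a polynomial in $h_1$. By (i), the matrices
$h_2^iE_{11}h_2^j$ span the full matrix algebra, so
$\langle h_1,h_2\rangle$ is absolutely irreducible. The properties
established so far amount to the nonvanishing of finitely many algebraic
numbers. They therefore persist modulo every large prime.

The roots of \eqref{eq:spectrum} that do not depend on $s$ already meet
$Z$ with the multiplicities required by (a) and (b). The remaining roots
are $s/2$ and the cube roots of $8/(s\nu)$, where $\nu$ is an eigenvalue
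of $h_1h_2$. They avoid $Z$ unless $s$ belongs to a set of at most
$(u+1)|Z|$ values. Excluding also $s=1$, we may take $K=(u+1)|Z|+1$.
For a fixed admissible $s\in\Q$, only finitely many further algebraic
numbers must be nonzero, so admissibility persists modulo all large
primes. \qed

\end{document}
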